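\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Var{{\rm Var}}
\def\Arg{\operatorname{Arg}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\ep{\varepsilon}
\def\vp{\varphi}
\def\LL{{\mathfrak L}}
\def\UU{{\mathfrak U}}

\begin{document}

\title{Subgaussian bounds for distributions with zeros in an angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study probability distributions whose characteristic functions have all
their zeros in the double angle $|\Arg(\pm z)|\le\theta$. Bobkov, Chistyakov
and G\"otze proved that symmetric subgaussian distributions of this kind are
strictly subgaussian when $\theta\le\pi/8$. For every $\theta<\pi/2$, we bound
the Laplace transform in terms of the variance alone, with the optimal
exponent. Symmetry is not required, and subgaussianity is replaced by a sharp
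growth condition. The bound is subgaussian exactly when $\theta\le\pi/4$. In
this range we find the order of the loss against the strictly subgaussian
bound, as well as the exact constant in the tails. The second part develops
the constructions needed for sharpness. They also give a description of all
zero sets of subgaussian and strictly subgaussian distributions which lie in
such an angle.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Let $X$ be a non-degenerate random variable with mean zero and variance
$\sigma^2$, whose Laplace transform $L(t)=\E\,e^{tX}$ is finite on the real
line, and let $K=\log L$. Recall that $X$ is subgaussian, if
\[
\E\,e^{tX}\le e^{M\sigma^2t^2/2},\quad t\in\R, \tag{1.1}
\]
for some constant $M$. Necessarily $M\ge1$, and $X$ is strictly subgaussian
when one may take $M=1$. In his work on the Lee--Yang property, Newman
\cite{N} showed that a subgaussian $X$ is strictly subgaussian whenever the
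entire function $f(z)=\E\,e^{izX}$ has real zeros only. Bobkov, Chistyakov
and G\"otze replaced the real line with one of the double angles
\[
A_\theta=\{z\in\C:\ |\Im z|\le\tan\theta\,|\Re z|\},\quad 0\le\theta<\pi/2 .
\]

\vskip3mm
{\bf Theorem 1.1} (\cite{BCG}, Theorem 1.3). {\sl If $X$ is symmetric and
subgaussian, and the zeros of $f$ belong to $A_{\pi/8}$, then $(1.1)$ holds
with $M=1$.}

\vskip3mm
They also showed that $M=1$ fails for any larger angle; see \cite{S} for a
more recent account. One may then ask what the zeros say about $L$ when the
angle is larger, when $X$ is not symmetric, or when $X$ is not known in
advance to be subgaussian. We treat these three questions together.

\vskip3mm
{\bf Definition.} A random variable $X$ as above belongs to the class
$\LL_\theta$, if all zeros of $f$ lie in $A_\theta$ and
\[
\liminf_{t\to\infty}\frac{\log\big(K(t)+K(-t)\big)}{t}=0. \tag{1.2}
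\]

\vskip3mm
Condition (1.2) is familiar from Ostrovski\u\i's extension of the
Marcinkiewicz theorem, cf.\ \cite{VOU,EF}. It holds as soon as
$\P\{|X|>x\}=O(e^{-Ax\log x})$ for every $A$. No positive value of the limit
can be allowed in the results below: the symmetrized Poisson distributions
with $K(t)=\cosh(at)-1$, $a>0$, have no zeros at all.

Put $\alpha=\frac\pi2-\theta$. We define $\rho(\theta)=2$ for
$\theta\le\frac\pi4$ and $\rho(\theta)=\frac{\pi}{2\alpha}$ for
$\frac\pi4\le\theta\le\frac\pi3$. For $\theta>\frac\pi3$, let
$\rho=\rho(\theta)$ be the unique solution of
\[
\cos(\alpha\rho)+\cos_+^{\,\rho}\Big(\alpha+\frac\pi\rho\Big)=0,\qquad
\frac{\pi}{2\alpha}\le\rho\le\frac\pi\alpha, \tag{1.3}
\]
where $\cos_+=\max(\cos,0)$.

\vskip3mm
{\bf Theorem 1.2.} {\sl Let $0\le\theta<\frac\pi2$ and $\rho=\rho(\theta)$.
For every $X$ in $\LL_\theta$,
\[
\log\E\,e^{tX}\le C_\theta\,\big(\sigma^2t^2+|\sigma t|^\rho\big),
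\quad t\in\R, \tag{1.4}
\]
where $C_\theta$ depends on $\theta$ only. On the other hand, $\LL_\theta$
contains a symmetric random variable for which $K(t)/|t|^\rho$ has a positive
limit as $|t|\to\infty$.}

\vskip3mm
It follows that
$\P\{|X|\ge\sigma x\}\le2\exp\{-c_\theta\,x^{\rho/(\rho-1)}\}$ for $x\ge0$,
with the best possible power of $x$. This power equals $2$ for
$\theta\le\frac\pi4$ and $\frac{\pi}{2\theta}$ for
$\frac\pi4\le\theta\le\frac\pi3$.

The exponent itself is not new. The growth of entire characteristic functions
under restrictions on the arguments of the zeros was studied by Vishnyakova,
Ostrovski\u\i\ and Ulanovski\u\i\ \cite{VOU}, and the sharp bound on the order
of a ridge function of finite order with a zero-free angle is due to
Vishnyakova \cite{V}. Such a bound says that $K(t)\le|t|^{\rho+o(1)}$ for each
individual distribution. The inequality (1.4) holds for all $t$, has no loss
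in the exponent, and depends on the distribution through its variance only.

We now turn to the constants. Let $M(\theta)$ be the least $M$ such that (1.1)
holds for all subgaussian $X$ in $\LL_\theta$, and let $M_s(\theta)$ be the
same quantity for symmetric $X$. In this notation, Theorem 1.1 states that
$M_s(\pi/8)=1$.

\vskip3mm
{\bf Theorem 1.3.} {\sl If $\theta\le\frac\pi4$, then every $X$ in
$\LL_\theta$ is subgaussian, and
\[
c\,\theta^2\le M(\theta)-1\le C\theta^2,\qquad
c\,\Big(\theta-\frac\pi8\Big)_+^2\le M_s(\theta)-1\le
C\Big(\theta-\frac\pi8\Big)_+^2 \tag{1.5}
\]
with absolute constants $C>c>0$. At the endpoint,
\[
4<M(\pi/4)\le4.6,\qquad 2<M_s(\pi/4)\le2.3. \tag{1.6}
\]
If $\theta>\frac\pi4$, then $M(\theta)=M_s(\theta)=\infty$.}

\vskip3mm
The value $M(\theta)$ does not decrease under the additional assumption
$\E X^3=0$ (Remark 8.1). So, for no positive angle can the symmetry in
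Theorem 1.1 be replaced with this necessary condition. We do not obtain
$M(\theta)$ and $M_s(\theta)$ in closed form, but Proposition 9.2 identifies
them with the values of an extremal problem for polynomials. For large $t$,
the constants can be found exactly.

\vskip3mm
{\bf Theorem 1.4.} {\sl We have
\[
\sup_{X\in\LL_\theta}\ \limsup_{|t|\to\infty}\frac{2K(t)}{\sigma^2t^2}=
\begin{cases}1,&\theta<\pi/4,\\ 4,&\theta=\pi/4,\\ \infty,&\theta>\pi/4.
\end{cases}
\]
For symmetric $X$, the same is true with $2$ in place of $4$.}

\vskip3mm
Thus $\E\,e^{cX^2}<\infty$ for all $X$ in $\LL_{\pi/4}$ and
$c<1/(8\sigma^2)$, and the number $8$ is optimal.

Finally, consider the possible zeros. Zero sets of entire characteristic
functions with no restriction on growth were described by Kamynin and
Ostrovski\u\i\ \cite{KO}. By Theorem 1.5 of \cite{BCG}, a sequence in
$A_{\pi/8}$ which is symmetric about both axes and satisfies
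$\sum|z_n|^{-2}<\infty$ is the zero set for some strictly subgaussian
distribution. The next statement gives a necessary and sufficient condition
in an arbitrary angle. Here $G_2(w)=(1-w)\,e^{w+w^2/2}$.

\vskip3mm
{\bf Theorem 1.5.} {\sl Let $(z_n)$ be a finite or infinite sequence of
non-zero points of $A_\theta$, $\theta<\frac\pi2$, invariant with
multiplicities under $z\mapsto-\bar z$. It is the zero set of the
characteristic function of a subgaussian distribution, if and only if
\[
\#\{n:|z_n|\le r\}=O(r^2),\qquad\sum_{|z_n|\le r}z_n^{-2}=O(1)
\qquad(r\to\infty). \tag{1.7}
\]
In this case, $e^{-\sigma^2z^2/2}\prod_nG_2(z/z_n)$ is a characteristic
function for all large $\sigma$. The sequence is the zero set for a strictly
subgaussian distribution, if and only if, in addition,
$\prod_n|G_2(it/z_n)|\le1$ for all $t\in\R$.}

\vskip3mm
The upper bounds are proved in Sections 2--5, Theorem 1.5 in Section 6, and
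the lower bounds in Sections 7--9. The paper is organized as follows:

\vskip2mm
1. Introduction

2. Ridge functions and a doubling inequality

3. Properties of the exponent

4. Upper bound for an arbitrary angle

5. Zeros in the angle $|\Arg(\pm z)|\le\frac\pi4$

6. Positivity and proof of Theorem 1.5

7. From subharmonic functions to distributions

8. Examples showing sharpness

9. The critical angle and an extremal problem

\section{{\bf Ridge Functions and a Doubling Inequality}}

\noindent
We write $z=x+iy$ and denote by $C,c$ positive constants which may vary from
place to place. A function $u$ on $\C$ is called a ridge function, if
$u(z)\le u(x)$ for all $z$. The basic example is $u=\log|L|$. If $u$ is
subharmonic and $u(0)=0$, its means over circles centered at the origin are
non-negative, so that
\[
\int_0^{2\pi}|u(re^{i\vp})|\,d\vp\le4\pi\max_{|z|=r}u(z). \tag{2.1}
\]

If $X$ is in $\LL_\theta$ and $X'$ is an independent copy of $X$, then $X-X'$
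is a symmetric member of $\LL_\theta$. Its variance is $2\sigma^2$, and its
log-Laplace transform is $K(t)+K(-t)\ge K(t)$. Hence it is enough to prove
(1.4) in the symmetric case, and also
\[
M(\theta)\le2M_s(\theta). \tag{2.2}
\]
Since the classes grow with $\theta$, we may assume in (1.4) that
$\theta\ge\frac\pi4$.

Thus, in Sections 2--4, $X$ is a symmetric member of $\LL_\theta$,
$0<\alpha\le\frac\pi4$, and the constants depend on $\theta$ only. The
function $u=\log|L|$ is even in $x$ and in $y$, and is harmonic for
$|\Arg(\pm z)|<\alpha$. The maximum in (2.1) is equal to $K(r)$.

We start with a rough estimate. It is in the spirit of the arguments for
zero-free strips by Michelen and Sahasrabudhe \cite{MS} and by Eremenko and
Fryntov \cite{EF}.

\vskip3mm
{\bf Lemma 2.1.} {\sl For all $t>0$, we have $K(2t)\le CK(t)$.}

\vskip3mm
{\bf Proof.} Rescaling $X$, we only need to show that $K(8)\le CK(4)$. The
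function $v(x,y)=K(x)-u(x+iy)$ is non-negative, and $\Delta v=K''(x)$ in the
zero-free half-strip $x\ge1$, $|y|\le\alpha/2$. For
$\alpha/4\le h\le\alpha/2$, put $\omega=2\pi/h$ and
\[
I(x)=\int_0^hu(x+iy)\sin(\omega y)\,dy,\quad x\ge1 .
\]
Using $u_{xx}=-u_{yy}$ and integrating by parts, we get
$\omega^2I-I''=\omega\,v(x,h)$. Let $\chi\ge0$ be a smooth function supported
on $[1,r-1]$ and equal to $1$ on $[2,r-2]$, with two derivatives bounded
independently of $r$. By (2.1),
\[
\omega\int v(x,h)\,\chi(x)e^{-\omega x}dx
=\int I\,(2\omega\chi'-\chi'')\,e^{-\omega x}dx
\le CK(3)+Cr^2e^{-\omega r}K(r).
\]
By (1.2), the last term tends to zero along some sequence $r\to\infty$.
Therefore $\int_2^9v(x,h)\,dx\le CK(3)$.

Now integrate the identity $K''=\Delta v$ against a fixed non-negative test
function which is supported in $(2,9)\times(\alpha/4,\alpha/2)$ and equals
$1$ on $[3,8]\times[0.3\alpha,0.4\alpha]$. This gives
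$K'(8)-K'(3)\le CK(3)$. By convexity, $K'(3)\le K(4)$ and $K(8)\le8K'(8)$,
and the claim follows. \qed

\vskip3mm
As a consequence, one may fix a number $p_0>1+\pi/\alpha$, depending on
$\theta$ only, such that $K(t)=O(t^{p_0-1})$ as $t\to\infty$.

\section{{\bf Properties of the Exponent}}

\noindent
On the interval $\frac{\pi}{2\alpha}\le p\le\frac\pi\alpha$, where $p\ge2$,
consider the $C^1$-function
\[
D_0(p)=-\cos(\alpha p)-\kappa^p,\qquad\kappa=\cos_+(\alpha+\pi/p).
\]

\vskip3mm
{\bf Lemma 3.1.} {\sl The function $D_0$ has exactly one zero, which is
$\rho=\rho(\theta)$. Moreover, $\rho<\pi/\alpha$, $D_0'(\rho)>0$, and
$D_0(p)>0$ for $p>\rho$.}

\vskip3mm
{\bf Proof.} At the right endpoint $D_0>0$. At the left one $D_0\le0$, with
equality exactly when $\alpha\ge\pi/6$. So, it suffices to see that
$D_0'(p)>0$ whenever $D_0(p)=0$. At such a point,
$\sin(\alpha p)=\sqrt{1-\kappa^{2p}}$. Since $\pi/p\le2\alpha$ and
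$\kappa^p\log\kappa\le0$,
\[
D_0'(p)\ge\alpha\Big(\sqrt{1-\kappa^{2p}}-2\kappa^{p-1}\sqrt{1-\kappa^2}\Big).
\]
If $p\ge4$, this is positive because
$1-\kappa^{2p}>p\,\kappa^{2p-2}(1-\kappa^2)$. If $p<4$, then
$\alpha+\frac\pi p\ge\frac{3\pi}{2p}>\frac\pi3$. Hence $2\kappa^{p-1}<1$, and
the conclusion is the same. \qed

\vskip3mm
{\bf Lemma 3.2.} {\sl There is a smooth function $a(p)$ on $[\rho,p_0]$ such
that $\frac\pi2\le a(p)\le\alpha p$, the function
$\beta(p)=\min\{(a(p)+\pi)/p,\ \pi/2\}$ is non-increasing, and
\[
-\cos a(p)-\cos^p\beta(p)\ge c\,(p-\rho). \tag{3.1}
\]}

{\bf Proof.} First take $a(p)=\min(\alpha p,\pi)$. The left-hand side of (3.1)
is then $D_0(p)$ for $p\le\pi/\alpha$, and $1-\cos^p(2\pi/p)>0$ for
$p\ge\pi/\alpha$. So, (3.1) follows from Lemma 3.1. Next, convolve this
concave function with a narrow, even, smooth probability density. This
decreases it slightly near $\pi/\alpha$ and leaves it unchanged elsewhere, so
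(3.1) persists with a smaller $c$. The new function is concave and vanishes
at zero, hence $a(p)/p$ is non-increasing. \qed

\section{{\bf Upper Bound for an Arbitrary Angle}}

\noindent
We can now give Lemma 2.1 its sharp form.

\vskip3mm
{\bf Proposition 4.1.} {\sl For all $t>0$ and $R\ge1$, we have
$K(Rt)\le CR^\rho K(t)$.}

\vskip3mm
The proof uses a formula of Carleman type. The test function is almost
harmonic, and its rate of decay changes slowly from $\rho$ to $p_0$ near the
circle $|z|=Rt$.

\vskip3mm
{\bf Proof.} We may assume that $t=1$. Given $0<\ep<1$, to be chosen later,
put $s_0=\log R$ and
\[
q(s)=\frac{p_0-\rho}{1+e^{-\ep(s-s_0)}},\qquad p(s)=\rho+q(s),\qquad
\Phi(s)=\rho s+\int_{-\infty}^sq(\tau)\,d\tau .
\]
Then $\Phi'=p$, $0<q'\le\ep q$, and $|q''|\le\ep q$. By the choice of $p_0$,
the function $k(s)=K(e^s)\,e^{-\Phi(s)}$ decays exponentially as
$s\to\infty$. We regard $a$ and $\beta$ from Lemma 3.2 as functions of $s$,
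through $p=p(s)$. Until $\ep$ is fixed, the constants do not depend on it.

\vskip2mm
{\bf Step 1. Green's formula.} In the coordinates $z=e^{s+i\vp}$, define
\[
P(s,\vp)=e^{-\Phi(s)}S(s,\vp),\qquad S=\sin(p\vp-a),
\]
on the domain $\Omega=\{0<\vp<\beta(s)\}$. Since $a\le\alpha p$, we have
$P\ge0$ at the points of $\bar\Omega$ with $\vp\ge\alpha$. In addition,
\[
|P_{ss}+P_{\vp\vp}|=e^{-\Phi}\,|S_{ss}-2pS_s-p'S|\le C\ep q\,e^{-\Phi}.
\tag{4.1}
\]
Let $\chi(s)\ge0$ be a smooth function supported on $[-1,T+1]$ and equal to
$1$ on $[0,T]$, with two derivatives bounded independently of $T$. Extend
$\chi P$ by zero to the rest of the strip $0\le\vp\le\frac\pi2$, and then by
reflections to all $\vp$. We obtain a continuous, piecewise smooth function
with compact support on the cylinder. It is non-negative at all zeros of $L$.
By Green's formula, the integral of $u$ against its distributional Laplacian
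is non-negative. By symmetry, this means that
\[
0\le\iint_\Omega u\,\Delta(\chi P)\,ds\,d\vp+\int\chi\,p\cos a\ k\,ds
+\int\chi(s)\,b(s)\,u(e^{s+i\beta})\,ds, \tag{4.2}
\]
where $b=-P_\vp+\beta'P_s$ is evaluated at $\vp=\beta(s)$.

Where $\beta<\frac\pi2$, the function $P$ vanishes on this curve, so that
$b=pe^{-\Phi}(1+\beta'^2)$. Here $\beta'^2\le C\ep q$ and
$u(e^{s+i\beta})\le K(e^s\cos\beta)\le K(e^s)$. Where $\beta=\frac\pi2$, we
have $\frac\pi2\le p(\frac\pi2-\alpha)\le\frac{p\pi}2-a\le\pi$. Hence
$b=-pe^{-\Phi}\cos(\frac{p\pi}2-a)\ge0$, while $u(ie^s)\le0$, and this part
of the integral may be dropped.

In the double integral we use (2.1) and (4.1). The interval $-1\le s\le0$
contributes at most $CK(1)$ to (4.2). Letting $T\to\infty$, we arrive at
\[
-\int_0^\infty p\cos a\ k\,ds\le J+C\ep\int_0^\infty qk\,ds+CK(1), \tag{4.3}
\]
where
\[
J=\int_0^\infty p(s)\,e^{-\Phi(s)}K(e^s\kappa(s))\,ds,\qquad
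\kappa(s)=\cos\beta(s).
\]

{\bf Step 2. Estimation of $J$.} Only the points with $\kappa(s)>0$
contribute. For them put $\tau=s+\log\kappa(s)\le s$. As $\kappa$ is
non-decreasing, $d\tau/ds\ge1$. The points with $\tau\le0$ contribute at most
$K(1)\,e^{-\Phi(0)}\le K(1)$. At the other points we use
$\Phi(s)-\Phi(\tau)\ge p(\tau)(s-\tau)$, which bounds the integrand by
$p(s)\,\kappa(s)^{p(\tau)}k(\tau)$. From $q'\le\ep q$,
\[
0\le p(s)-p(\tau)\le q(\tau)\,\big(\kappa(s)^{-\ep}-1\big)
\le\ep q(\tau)/\kappa(s).
\]
Also $0\le\kappa(s)-\kappa(\tau)\le C\,(p(s)-p(\tau))$. Since $p\ge2$, it
follows that
\[
p(s)\,\kappa(s)^{p(\tau)}-p(\tau)\,\kappa(\tau)^{p(\tau)}
\le C\kappa(s)\,(p(s)-p(\tau))\le C\ep q(\tau).
\]
Changing the variable, we get
$J\le K(1)+\int_0^\infty(p\kappa^p+C\ep q)\,k\,d\tau$.

\vskip2mm
{\bf Step 3. Conclusion.} Inserting this bound in (4.3) and using (3.1), we
obtain
\[
(c-C\ep)\int_0^\infty qk\,ds\le CK(1).
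\]
Fix $\ep=\ep(\theta)$ so small that the factor on the left is positive. On
$[s_0,s_0+1]$ we have $q\ge(p_0-\rho)/2$ and $\Phi\le\rho s_0+C$. Hence the
integral is at least $cR^{-\rho}K(R)$. \qed

\vskip3mm
{\bf Proof of the inequality (1.4).} Choose $t_0>0$ with $K(t_0)=1$. Using
$\cosh x-1\le x\sinh x$, Cauchy's inequality and Lemma 2.1, we have
\[
e-1\le\E\,t_0X\sinh(t_0X)\le\sigma t_0\,L(2t_0)^{1/2}\le C\sigma t_0 .
\]
Thus $1/t_0\le C\sigma$. For $|t|\ge t_0$, Proposition 4.1 gives
$K(t)\le C\,|t/t_0|^\rho$. For $|t|\le t_0$, the power series of the even
function $L$ gives $K(t)\le L(t)-1\le(e-1)(t/t_0)^2$. \qed

\section{{\bf Zeros in the Angle $|\Arg(\pm z)|\le\frac\pi4$}}

\noindent
Here we prove the upper bounds in Theorems 1.3 and 1.4. Let $X$ be a symmetric
member of $\LL_\theta$, $\theta\le\frac\pi4$. By (1.4), $L(z)=F(z^2)$ for an
entire function $F$ of exponential type. Let $\pm z_n$ be the zeros of $f$,
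and put $w_n=z_n^{-2}$. Then $|\Arg w_n|\le2\theta$, and
$\#\{n:|w_n|\ge1/r\}=O(r)$ by Jensen's formula. Hadamard's factorization
theorem yields, for real $s$,
\[
\log|F(s)|=\frac{\sigma^2s}2+\sum_n\ell(w_ns),\qquad
\ell(w)=\log|1+w|-\Re w. \tag{5.1}
\]
For $s\ge0$, the function $F(s)$ is increasing, $F(s)\ge1$, and $|F(-s)|\le1$.

The proof of Theorem 1.1 in \cite{BCG} rests on the inequality $\ell(w)\le0$
for $|\Arg w|\le\frac\pi4$. In a wider angle the terms of (5.1) may be
positive. We control their sum through the bound $|F(-s)|\le1$.

\vskip3mm
{\bf Lemma 5.1.} {\sl Let $\lambda=2.3$, $k=\frac53$, $b=k^2-1=\frac{16}9$,
and
\[
m(y)=\frac1\pi\sqrt{\frac y{b-y}}\,\Big(\lambda-\frac k{1+y}\Big),
\quad0<y<b.
\]
Then $\int_0^bm(y)\,\frac{dy}y=\lambda-1$, and
$\ell(w)\le\int_0^b\ell(-w/y)\,m(y)\,dy$ whenever $\Re w\ge0$.}

\vskip3mm
{\bf Proof.} On $\C\setminus[0,b]$, take the branch of
$\tau(w)=\sqrt{w/(w-b)}$ with $\tau(\infty)=1$, and put
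$g(w)=\lambda-\frac k{1+w}$. Since $\tau(-1)=1/k$, the function
$\tau(w)g(w)+\frac1{1+w}$ has no pole at $-1$. Its imaginary part on the upper
side of the cut is $-\pi m$. By Cauchy's formula,
\[
\tau(w)g(w)+\frac1{1+w}=\lambda+\int_0^b\frac{m(y)}{w-y}\,dy .
\]
Letting $w\uparrow0$, we get the first claim. After integration, the same
identity shows that, in the first quadrant,
\[
H(w):=\int_0^b\ell(-w/y)\,m(y)\,dy-\ell(w)=\Re\int_0^w\tau(\xi)g(\xi)\,d\xi .
\]
This function is harmonic in the quadrant, continuous in its closure, and is
$O(|w|)$ at infinity. Also $H(\bar w)=H(w)$. By the Phragm\'en--Lindel\"of
principle, it remains to check that $H\ge0$ on the two sides of the quadrant.

On $[0,b]$ we have $H=0$, and on $[b,\infty)$ the function $H$ increases.
Next, $\frac d{dv}H(iv)=-\Im(\tau g)(iv)$ for $v>0$. Both $\tau(iv)$ and
$g(iv)$ have positive real parts, and
\[
\tan\Arg\tau(iv)=-\frac b{v+\sqrt{v^2+b^2}},\qquad
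\tan\Arg g(iv)=\frac{kv}{\lambda-k+\lambda v^2}.
\]
Hence $H(iv)$ is non-decreasing, provided that
$kv^2+kv\sqrt{v^2+b^2}\le b\,(\lambda-k+\lambda v^2)$. This follows from
$kv\sqrt{v^2+b^2}\le2v^2+\frac{k^2}8(v^2+b^2)$, because
\[
k+2+\frac{k^2}8=\frac{289}{72}<\frac{184}{45}=b\lambda,\qquad
\frac{k^2b}8=\frac{50}{81}<\frac{19}{30}=\lambda-k .
\]
\qed

\vskip3mm
{\bf Lemma 5.2.} {\sl We have $\sum_n\Re w_n\le\frac12\sigma^2$ and
$\limsup_{t\to\infty}K(t)/t^2\le\sigma^2$.}

\vskip3mm
{\bf Proof.} Since $|1+w|^2\le(1+2\Re w)(1+|w|^2)$ for $\Re w\ge0$, the
inequality $F(s)\ge1$ and (5.1) give
\[
\sum_n\Big(\Re w_n-\frac{\log(1+2s\Re w_n)}{2s}\Big)
\le\frac{\sigma^2}2+\frac1{2s}\sum_n\log(1+s^2|w_n|^2),\quad s>0 .
\]
The right-hand side is bounded as $s\to\infty$, in view of the bound on the
number of zeros. The terms on the left are non-negative, so
$\sum\Re w_n<\infty$ by Fatou's lemma. With
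$\gamma=\frac12\sigma^2-\sum\Re w_n$, we obtain
\[
0\le\log F(s)\le\log\Big|\frac{F(s)}{F(-s)}\Big|=2\gamma s+\sum_nB(w_ns),
\qquad B(w)=\log\Big|\frac{1+w}{1-w}\Big|\ge0. \tag{5.2}
\]

Let us note that $\int_1^2B(xw)\,dx\le C\Re w$. Indeed, if $\Re w\le|w|/2$,
then $|1-xw|^2\ge\frac34$ and $B(xw)\le\frac83\,x\Re w$. Otherwise, one may
use $B(xw)\le B(x|w|)$ and $\int_1^2B(xr)\,dx\le Cr$. As $B$ vanishes at
infinity, dominated convergence shows that
$\int_1^2\sum_nB(w_nxs)\,dx=o(s)$. Averaging (5.2) over $[s,(1+\delta)s]$, we
get $0\le\log F(s)\le(2+\delta)\gamma s+o(s)$ for each $0<\delta<1$. Hence
$\gamma\ge0$ and $\limsup s^{-1}\log F(s)\le2\gamma\le\sigma^2$. \qed

\vskip3mm
{\bf Proof of the upper bounds in Theorems 1.3 and 1.4.} By (5.1) and
Lemma 5.1, for $s>0$,
\[
\log F(s)-\frac{\sigma^2s}2
\le\int_0^b\Big(\log|F(-s/y)|+\frac{\sigma^2s}{2y}\Big)m(y)\,dy
\le(\lambda-1)\,\frac{\sigma^2s}2 .
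\]
The sum and the integral may be interchanged here, since
$\ell(w)\le C|w|^{5/4}$, while $\sum|w_n|^{5/4}$ and $\int y^{-5/4}m(y)\,dy$
are finite. Thus $M_s(\pi/4)\le2.3$, and $M(\pi/4)\le4.6$ by (2.2). In the
same way, Lemma 5.2 and symmetrization give the bounds $2$ and $4$ in
Theorem 1.4.

Now let $\theta<\frac\pi4$. If $|w|=r$ and $\Re w=\kappa r$ with
$\kappa\ge\cos2\theta$, then for $M\ge1$
\[
e^{2M\Re w}-|1+w|^2\ge
r\Big(2(M-1)\kappa-(1-2\kappa^2)\,r+\frac43\,\kappa^3r^2\Big).
\]
This is non-negative when $32(M-1)\kappa^4\ge3(1-2\kappa^2)_+^2$. If that
condition holds for all $w_n$, then
$\log F(s)\le\gamma s+Ms\sum\Re w_n\le M\sigma^2s/2$, since $\gamma\ge0$.
Therefore
\[
M_s(\theta)\le1+\frac{3\,(-\cos4\theta)_+^2}{32\cos^42\theta}. \tag{5.3}
\]

Finally, let $X$ in $\LL_\theta$ be arbitrary, $\theta\le\frac\pi4$, and let
$\zeta_n$ be the zeros of $L$. Hadamard's theorem, and Lemma 5.2 applied to
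$X-X'$, give
\[
L(z)=e^{\sigma^2z^2/2}\prod_nG_2(z/\zeta_n),\qquad
\cos2\theta\,\sum_n|\zeta_n|^{-2}\le-\sum_n\Re\zeta_n^{-2}\le\sigma^2.
\tag{5.4}
\]
From $2\log|1-w|\le|w|^2-2\Re w$ we get $\log|G_2(w)|\le(\Re w)^2$. Hence
\[
t^{-2}\log|G_2(t/\zeta_n)|\le|\zeta_n|^{-2}\sin^2\theta. \tag{5.5}
\]
For $\theta<\frac\pi4$, summation over $n$ gives $M(\theta)\le1/\cos2\theta$.
Together with (5.3) and the bounds at $\frac\pi4$, this proves the upper
bounds in (1.5). As $|t|\to\infty$, the left-hand side of (5.5) tends to
$\frac12\Re\zeta_n^{-2}\le0$. By Fatou's lemma,
$\limsup K(t)/t^2\le\frac12\sigma^2$ for $\theta<\frac\pi4$. Normal
distributions give equality. \qed

\section{{\bf Positivity and Proof of Theorem 1.5}}

\noindent
Our examples are based on the saddle point method, a classical way of
constructing characteristic functions (cf.\ \cite{LO}). We need a version which
is uniform in the position of the saddle point. Put
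$D_\delta=\{z:|y|\le\delta(1+|x|)\}$.

\vskip3mm
{\bf Lemma 6.1.} {\sl Let $A\ge1$. Let $L$ be an entire function, real on the
real axis, with $L(0)=1$ and with no zeros in $D_{1/A}$, where we put
$K=\log L$. Suppose that
\begin{align*}
|L(z)|&\le L(x)\,e^{-Ny^2},&&z\in\C, \tag{6.1}\\
K''(x)&\le AN(1+|x|)^A,\qquad|K'''(z)|\le\frac{AK''(x)}{1+|x|},&&z\in D_{1/A}.
\tag{6.2}
\end{align*}
If $N\ge N_0(A)$, then $L$ is the Laplace transform of a probability density.}

\vskip3mm
{\bf Proof.} By (6.1) and Cauchy's theorem, the real function
\[
p(s)=\frac1{2\pi}\int_{-\infty}^\infty e^{-s(x+iy)}L(x+iy)\,dy
\]
does not depend on $x$. So, it decays faster than any exponential, and by
Fourier inversion its Laplace transform is $L$. We need to show that $p(s)>0$.

By (6.1), $K''\ge2N$ on the real axis. Hence one may choose $x$ with
$K'(x)=s$. Put $B=K''(x)$, $Y=(1+|x|)/A$, and $g(y)=e^{-isy}L(x+iy)/L(x)$.
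For $|y|\le Y$, we have $g(y)=\exp\{-By^2/2+r(y)\}$, where
$|r(y)|\le B|y|^3/(6Y)\le By^2/6$ by (6.2). Therefore
\[
|g(y)-e^{-By^2/2}|\le\tfrac16\,AB\,|y|^3e^{-By^2/3},\quad|y|\le Y.
\]
For $|y|>Y$, the same difference does not exceed $2e^{-Ny^2}$. It follows that
\[
\sqrt B\int_{-\infty}^\infty g(y)\,dy\ge
\sqrt{2\pi}-\frac{2A}{\sqrt N}-2\sqrt{\pi A}\,(AY)^{A/2}e^{-NY^2}.
\]
For large $N$, this is positive for all $Y\ge1/A$. \qed

\vskip3mm
To verify (6.2), we use the following remark. Let $u$ be subharmonic on $\C$
and harmonic in $D_{2\delta}$, with $u(0)=0$, $u(\bar z)=u(z)$ and
$u(z)\le C(1+|z|)^\rho$. Then $u=\Re G$ in $D_{2\delta}$, where $G$ is
analytic and real on the real axis. By (2.1) and the interior estimates for
harmonic functions on discs of radius $c(1+|z|)$,
\[
|G^{(j)}(z)|\le C(1+|z|)^{\rho-j},\qquad z\in D_\delta,\quad j=1,2,3.
\tag{6.3}
\]
Note also that $u_y=0$ on the real axis. Thus, a bound on $|G''|$ along the
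segment $[x,z]$ is a bound on $|u(z)-u(x)|/y^2$ as well.

\vskip3mm
{\bf Proof of Theorem 1.5.} By Lindel\"of's theorem (\cite{L}, Chapter I), the
zeros of an entire function bounded by $e^{C(1+|z|^2)}$ satisfy (1.7), and
conversely, (1.7) implies such a bound for $\prod_nG_2(z/z_n)$. This proves
the necessity of (1.7).

Assume (1.7), and put $\Pi(z)=\prod_nG_2(-iz/z_n)$. This function is real on
the real axis and has no zeros in some $D_{2\delta}$. Hence (6.3) holds for
$u=\log|\Pi|$ with $\rho=2$, and $u(z)-u(x)\le Cy^2$ in $D_\delta$. Outside
$D_\delta$ the same is true, since $u(z)-u(x)\le C(1+|z|)^2$ and
$1+|z|\le C|y|$ there. So, for large $\sigma$, Lemma 6.1 applies to
$L(z)=e^{\sigma^2z^2/2}\,\Pi(z)$, with $N=\sigma^2/4$ and with $A$ independent
of $\sigma$. The resulting distribution is subgaussian, with mean zero and
variance $\sigma^2$.

By Hadamard's theorem, any centered subgaussian distribution with the given
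zeros has a Laplace transform of this form. It is strictly subgaussian exactly
when $\Pi(t)\le1$ on the real line. \qed

\section{{\bf From Subharmonic Functions to Distributions}}

\noindent
Let $\UU_\theta$ be the class of subharmonic functions $u$ on $\C$ with
$u(0)=0$ and $u(\bar z)=u(z)$, which are harmonic near the origin, and whose
Riesz measure $\frac1{2\pi}\Delta u$ is carried by finitely many rays from the
origin lying in $iA_\theta$. By $u'$ and $u''$ we denote the derivatives along
the real axis. If $u$ is a ridge function, then $u''=-u_{yy}\ge0$ there.

We show that ridge functions of this class are limits of normalized
log-Laplace transforms. For related realization theorems, see Goldberg and
Ostrovski\u\i\ \cite{GO} on indicators, and Bergweiler and Eremenko \cite{BE}
on polynomials with positive coefficients. Here we have to control both the
variance and the position of every zero.

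\vskip3mm
{\bf Proposition 7.1.} {\sl Let $u\in\UU_\theta$ be a ridge function with
$u(z)\le C(1+|z|)^\rho$, $\rho\ge2$. If $\rho>2$, assume also that
$u''(x)\ge c\,|x|^{\rho-2}$ for large $|x|$. Given $\ep>0$, for all large $N$
there exists $X_N$ in $\LL_\theta$, symmetric if $u$ is even, whose
log-Laplace transform satisfies
\[
K_N''(t)=N\,(u''(t)+\ep)+O(1)
\]
uniformly in $N$ and $t\in\R$.}

\vskip3mm
{\bf Proof.} Let $\vp_j$ be the arguments of the rays, and let $n_j(r)$ be the
Riesz mass of the $j$-th ray in the disc $|z|\le r$. The fractional parts
$d_j(r)=Nn_j(r)-\lfloor Nn_j(r)\rfloor$ vanish on some interval $(0,r_0]$
which does not depend on $N$. Define
\[
E(z)=\sum_j\int_{r_0}^\infty d_j(r)\,
\Big(\frac1{r-ze^{-i\vp_j}}-\frac1r\Big)\,dr .
\]
The kernel is the derivative in $r$ of $\log(1-ze^{-i\vp_j}/r)$. Integration
by parts shows that the Riesz measure of $Nu+\Re E$ has the integer-valued
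counting functions $\lfloor Nn_j\rfloor$. Hence, off the rays,
$Nu+\Re E=\log|\Lambda|$ for an entire function $\Lambda$ with $\Lambda(0)=1$.
This function is real on the real axis, is even if $u$ is even, and has its
zeros on the rays.

Below, the constants do not depend on $N\ge2$. For a small $\delta$, (6.3)
holds for $u$, and $|r-ze^{-i\vp_j}|\ge c\,(r+|z|)$ for $r\ge r_0$,
$z\in D_\delta$. So,
\[
|E^{(k)}(z)|\le C(1+|z|)^{-k},\qquad z\in D_\delta,\quad k=1,2,3. \tag{7.1}
\]
Next, for non-real $w$, the function $|1-w/r|$ is convex in $1/r$, tends to
$1$ as $r\to\infty$, and is at least $|\sin\Arg w|$. Hence the positive
variation of its logarithm in $r$ is at most $-\log|\sin\Arg w|$, and
\[
\Re E(z)\le-\sum_j\log|\sin(\Arg z-\vp_j)|. \tag{7.2}
\]

We claim that
\[
\log|\Lambda(z)|-\log\Lambda(x)\le Cy^2\log N,\quad z\in\C. \tag{7.3}
\]
In $D_\delta$, this follows from (7.1) and the ridge property of $u$. For
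other $z$, we bound $\log|\Lambda(z)|$ by its mean over the circle with center
$z$ and radius $\eta|z|$, where $\eta=N^{-1}(1+|z|)^{-\rho}$. On this circle
$Nu\le Nu(x)+C$, by the ridge property and (6.3). The mean of the logarithm of
the distance to any line is at least $\log(\eta|z|/2)$. So, by (7.2), the mean
of $\Re E$ is at most $C\log(4/\eta)$. Since $|E(x)|\le C\log(2+|x|)$, the
left-hand side of (7.3) does not exceed $C\log(N(2+|z|))$. This proves the
claim, as $1+|z|\le C|y|$.

For large $N$, the function $L_N(z)=\Lambda(z)\,e^{N\ep z^2/2}$ thus satisfies
(6.1) with $N\ep/4$ in place of $N$. On the real axis,
$(\log L_N)''=N(u''+\ep)+E''$ lies between two positive multiples of
$N(1+|x|)^{\rho-2}$. In $D_\delta$, we have
$|(\log L_N)'''|\le CN(1+|x|)^{\rho-3}$. Hence Lemma 6.1 applies with $A$
independent of $N$, and it remains to center the distribution. \qed

\vskip3mm
When $\rho=2$, we may integrate twice, and let $N\to\infty$ and then
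$\ep\to0$. This gives:

\vskip3mm
{\bf Corollary 7.2.} {\sl If $u\in\UU_\theta$ is a ridge function with
$u(z)\le C(1+|z|)^2$ and $u''(0)>0$, then
\[
r_u(t)=\frac{2\,(u(t)-tu'(0))}{t^2\,u''(0)}
\]
is a uniform limit of ratios $2K(t)/(\sigma^2t^2)$ for subgaussian members of
$\LL_\theta$. They may be taken symmetric, if $u$ is even.}

\vskip3mm
Two simple operations will be used to produce such functions.

\vskip2mm
{\bf Averaging over scales.} Suppose that functions $u_R$ satisfy
\[
u_R(z)-u_R(x)\le Cy^2\min\Big\{\frac{|z|}R,\frac R{|z|}\Big\} \tag{7.4}
\]
for $J$ distinct values $R=2^j$, $j\in\mathbb Z$. The minima sum to at most
$4$. Therefore
\[
\frac1J\sum_Ru_R(z)+\frac{4C}J\,\Re z^2\quad\text{is a ridge function.}
\tag{7.5}
\]

{\bf Removing the mass near the origin.} Let $\mu$ be a measure on finitely
many non-real rays from the origin, symmetric about the real axis, with linear
density at most $C|\zeta|$. The function
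$V_R(z)=\int_{|\zeta|\le R}\log|1-z/\zeta|\,d\mu(\zeta)$ is continuous,
$V_R(0)=0$, and, with constants independent of $R$,
\[
|V_R(z)|\le CR^2\log\Big(2+\frac{|z|}R\Big),\qquad
|V_R(z)-V_R(x)|\le Cy^2\frac R{|z|}\quad\text{for }|z|\ge\frac R2. \tag{7.6}
\]
Indeed, by scaling one may take $R=1$, and then the first bound is clear. It
implies the second one outside a narrow double angle around the real axis.
Inside this angle, the second derivatives of $V_1$ are $O(|z|^{-2})$.

\section{{\bf Examples Showing Sharpness}}

\noindent
{\bf End of the proof of Theorem 1.2.} For $\rho=2$ one may take a normal
distribution, so let $\theta>\frac\pi4$. We define an even function $h$ on
$[-\pi,\pi]$, starting with $h(\vp)=\cos\rho\vp$ for $0\le\vp\le\alpha$. If
$\alpha\ge\frac\pi6$, then $h(\alpha)=0$, and we put $h=0$ on $[\alpha,\pi]$.
If $\alpha<\frac\pi6$, then $\cos\alpha\rho<0$, so that
$\beta=\alpha+\frac\pi\rho<\frac\pi2$ by (1.3). In this case put
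\[
h(\vp)=\cos^{\rho-1}\!\beta\ \cos\big(\rho(\vp-\beta)+\beta\big),\qquad
\alpha\le\vp\le\vp_1=\beta+\frac1\rho\Big(\frac\pi2-\beta\Big),
\]
and $h=0$ on $[\vp_1,\pi]$. By (1.3), $h$ is continuous. Its derivative jumps
from a negative to a non-negative value at each positive junction point. Hence
$v(re^{i\vp})=r^\rho h(\vp)$ is subharmonic, and its Riesz measure $\mu$ is
carried by two or four rays in $iA_\theta$.

On $(-\frac\pi2,\frac\pi2)$, the function $g=\cos^\rho\vp$ satisfies
$g''+\rho^2g\ge0$. So, it lies above any tangent sinusoid of frequency $\rho$,
within distance $\pi/\rho$ of the point of contact. The non-zero pieces of $h$
are such sinusoids, with contact at $0$ and $\pm\beta$. Therefore
$v(z)\le x_+^\rho=v(x)$.

The function $v_1=v-V_1$ belongs to $\UU_\theta$ and satisfies
$v_1(z)-v_1(x)\le Cy^2$. For $|z|\ge\frac12$ this follows from (7.6), and for
$|z|\le\frac12$ from the harmonicity in the unit disc. Thus
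$u(z)=v_1(z)+v_1(-z)+2C\Re z^2$ is an even ridge function with
$u''(x)\sim\rho(\rho-1)|x|^{\rho-2}$. Proposition 7.1 gives
$K_N(t)\sim N|t|^\rho$ as $|t|\to\infty$. \qed

\vskip3mm
The next examples involve the polynomials
\[
Q_1(z)=1-2z\sin\theta+z^2,\qquad Q_2(z)=1+2z^2\cos2\theta+z^4,
\]
whose zeros have modulus one and lie on the boundary of $iA_\theta$. By the
arithmetic-geometric mean inequality, for any non-real $\zeta$,
\[
\frac{|z-\zeta|\,|z-\bar\zeta|}{|x-\zeta|^2}\le1+\frac{y^2}{|x-\zeta|^2}.
\tag{8.1}
\]

\vskip2mm
{\bf Proof of the lower bounds in (1.5).} For $\theta\le\frac\pi4$, the zeros
satisfy $|x-\zeta|^2\ge\frac12$. So, by (8.1), $u=\log|Q_j|+4\Re z^2$ is a
ridge function for $j=1,2$, with $8\le u''(0)\le12$. Uniformly in $\theta$,
\begin{align*}
\log Q_1(t)&=-2t\sin\theta+t^2\cos2\theta+\tfrac23\,t^3\sin3\theta+O(t^4),\\
\log Q_2(t)&=2t^2\cos2\theta-t^4\cos4\theta+O(t^6).
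\end{align*}
Taking for $t$ a small multiple of $\theta$ in the first case, we get
$r_u(t)\ge1+c\,\theta^2$. In the second case, with $\theta>\frac\pi8$, we take
for $t^2$ a small multiple of $-\cos4\theta$ and get
$r_u(t)\ge1+c\cos^24\theta$. It remains to apply Corollary 7.2. \qed

\vskip3mm
{\bf Proof of Theorems 1.3 and 1.4 for $\theta>\frac\pi4$.} Now
$\cos2\theta<0$. The function $v=\log|Q_2|-2\cos2\theta\,\Re z^2$ is harmonic
in the unit disc and is $O(|z|^4)$ at zero. Together with (8.1), this shows
that $u_R(z)=R^2v(z/R)$ satisfies (7.4). The corresponding function $u$ in
(7.5) is even, $u''(0)=8C/J$, and
$\lim_{t\to\infty}u(t)/t^2\ge2\,|\cos2\theta|$. We apply Corollary 7.2 and let
$J\to\infty$. \qed

\vskip3mm
{\bf Remark 8.1.} Let $X_0,X_1,\dots$ be independent copies of a subgaussian
$X$ in $\LL_\theta$. Then $X_1+\dots+X_n-n^{1/3}X_0$ belongs to $\LL_\theta$
and has third moment zero. Its variance is $(n+n^{2/3})\,\sigma^2$, and its
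log-Laplace transform is at least $nK(t)$. So, the restriction $\E X^3=0$ does
not change $M(\theta)$.

\section{{\bf The Critical Angle and an Extremal Problem}}

\noindent
At $\theta=\frac\pi4$ the basic example is the subharmonic ridge function
$v_0$, equal to $\Re z^2$ for $|\Arg z|\le\frac\pi4$ and to zero elsewhere. It
is not harmonic near the origin, and the correction must be made with almost
no gain of variance.

\vskip3mm
{\bf Lemma 9.1.} {\sl Let $v$ be a continuous subharmonic ridge function with
$v(\bar z)=v(z)$ and $|v(z)|\le C|z|^2$. Let its Riesz measure $\mu$ be carried
by the rays $\Arg z=\pm\frac\pi4,\pm\frac\pi2$, with linear density at most
$C|z|$. Suppose that
\[
v(z)=Av_0(z)+B\Re z^2+o(|z|^2)\quad\text{as }z\to0,
\]
where $A>0$, $B\ge0$. Then there are functions $u\in\UU_{\pi/4}$ as in
Corollary $7.2$ such that $r_u(t)$ converges to $4v(t)/((A+4B)\,t^2)$
uniformly in $t\ge1$.}

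\vskip3mm
{\bf Proof.} The function $u_R=v-V_R$ belongs to $\UU_{\pi/4}$. In the disc
$|z|<R$ it is harmonic and bounded by $CR^2$. So, $u_R'(0)=O(R)$, and its
third derivatives are $O(1/R)$ for $|z|\le R/2$. Computing the second Fourier
coefficient on the circle $|z|=R$, we find
\[
u_R''(0)=\frac2{\pi R^2}\int_0^{2\pi}v(Re^{i\vp})\cos2\vp\,d\vp
+\frac1{R^4}\int_{|\zeta|\le R}\Re\zeta^2\,d\mu(\zeta).
\]
As $R\to0$, the first term tends to $\frac12A+2B$. The second one is at most
$R^{-2}\mu([-iR,iR])$ in absolute value. It tends to zero, since the Riesz
measures of $R^{-2}v(Rz)$ converge weakly to that of $Av_0$.

In particular, $u_R''(0)>0$ for small $R$. Hence (7.4) holds, by Taylor's
formula for $|z|\le R/2$ and by (7.6) otherwise. Define $u$ by (7.5) with
$R=2^{-j}$, $J<j\le2J$. As $J\to\infty$, we have $u''(0)\to\frac12A+2B$ and
$u'(0)\to0$. By (7.6), $(u(t)-v(t))/t^2\to0$ uniformly in $t\ge1$. \qed

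\vskip3mm
{\bf End of the proof of Theorem 1.4.} Lemma 9.1 with $v=v_0$, $A=1$, $B=0$
and Corollary 7.2 give the lower bound $4$. Passing to $X-X'$, we get the
lower bound $2$ in the symmetric case. \qed

\vskip3mm
This suggests that $M(\pi/4)=4$ and $M_s(\pi/4)=2$. However, a small mass on
the imaginary axis near $\pm i$ raises the value at $t=1$ by more than it
raises the variance.

\vskip3mm
{\bf End of the proof of Theorem 1.3.} By (2.2), it remains to show that
$M(\pi/4)>4$. For $n\ge2$, let $m(s)=c_ns^n(1+s)^{-2n-2}$ be normalized to be
a probability density on $(0,\infty)$. For $\Re s\ge0$, put
\[
g(s)=\int_0^\infty\log\Big|\frac{s+r}{s-r}\Big|\,m(r)\,dr,\qquad
\Psi(s)=\int_0^sm(\xi)\,d\xi .
\]
The function $m$ is bounded in this half-plane. The gradient of $g$ is bounded
as well, being a Cauchy integral of an integrable Lipschitz density. As
$s\to0$, we have $\Psi(s)=o(|s|)$ and $g(s)=\kappa\Re s+o(|s|)$, where
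$\kappa=2\int_0^\infty m(r)\frac{dr}r=2\,\frac{n+1}n\le3$. The density $m$
concentrates at $1$ as $n\to\infty$, so we may fix $n$ with $g(1)>3$.

Define $W(z)=0$ for $x\le0$, $W(\bar z)=W(z)$, and
\[
W(z)=\begin{cases}g(z^2)+\pi\Im\Psi(z^2),&0\le\Arg z\le\pi/4,\\
\pi\Im\Psi(-\bar z^{\,2}),&\pi/4\le\Arg z\le\pi/2.\end{cases}
\]
This function is continuous, $|\nabla W|\le C|z|$, $W(1)=g(1)$, and
$W=\kappa v_0+o(|z|^2)$ at zero. It is harmonic across the positive half-axis,
because the normal derivatives $-\pi m$ of $g$ and $\pi m$ of $\pi\Im\Psi$
cancel there. On the imaginary axis, $W_x$ has the jump
$2\pi|y|\,m(y^2)\ge0$. On the rays $\Arg z=\pm\frac\pi4$, the normal
derivative of $v_0$ has the jump $2|z|$. Hence $v_0+\ep W$ is subharmonic for
small $\ep>0$.

Consider the difference between the values of $v_0+\ep W$ at $z$ and at $x$.
For $x\le0$ it vanishes. For $|\Arg z|\le\frac\pi8$, where the second
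derivatives of $W$ are bounded, it is at most $-y^2+C\ep y^2\le0$. For
$\frac\pi8\le|\Arg z|\le\frac\pi2$, we have $|W(z)|+|W(x)|\le Cx|y|$, since
$W(iy)=0$. So, there the difference is at most
$-cx^2+C\ep x|y|\le C_1\ep^2y^2$.

Thus, $v=v_0+\ep W+C_1\ep^2\Re z^2$ satisfies the assumptions of Lemma 9.1
with $A=1+\ep\kappa$ and $B=C_1\ep^2$. Taking $t=1$, we obtain, for small
$\ep$,
\[
M(\pi/4)\ge4\,\frac{1+\ep g(1)+C_1\ep^2}{1+\ep\kappa+4C_1\ep^2}>4 .
\]
\qed

\vskip3mm
We conclude with an exact description of the constants. It shows that
positive definiteness enters only through the ridge inequality, and that
finitely many zeros suffice.

\vskip3mm
{\bf Proposition 9.2.} {\sl For $\theta\le\frac\pi4$, $M(\theta)$ is the
supremum of $r_u(1)$ over all ridge functions $u=\gamma\Re z^2+\log|Q|$ with
$u''(0)>0$, where $\gamma\in\R$ and $Q$ is a real polynomial with $Q(0)=1$ and
with zeros in $iA_\theta$. The same holds for $M_s(\theta)$ with even
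polynomials.}

\vskip3mm
{\bf Proof.} One inequality is contained in Corollary 7.2. Conversely, given
$X$ in $\LL_\theta$, truncate the product in (5.4):
\[
u_R(z)=\frac{\sigma^2}2\Re z^2+\sum_{|\zeta_n|\le R}\log|G_2(z/\zeta_n)|
=\gamma_R\Re z^2+b_Rx+\log|Q_R(z)| .
\]
Here $Q_R(z)=\prod_{|\zeta_n|\le R}(1-z/\zeta_n)$, and $\gamma_R\ge0$ by
(5.4). Recall that $\#\{n:|\zeta_n|\le r\}\le Cr^2$. For $|z|\le R/2$, the
second derivatives of $u_R-\log|L|$ are therefore $O(|z|/R)$. For
$|z|\ge R/2$, (8.1) gives
\[
u_R(z)-u_R(x)\le\sum_{|\zeta_n|\le R}
\log\Big(1+\frac{Cy^2}{x^2+|\zeta_n|^2}\Big)
\le C\min\Big\{\frac{R^2y^2}{x^2},\,R|y|\Big\}\le Cy^2\frac R{|z|}.
\]
So, (7.4) holds. Take the function in (7.5) with $R=2^j$, $J<j\le2J$, multiply
it by $J$, and omit the linear term. The result $u$ has the required form,
with an even $Q$ if $X$ is symmetric, and $r_u(1)\to2K(1)/\sigma^2$ as
$J\to\infty$. Other values of $t$ are reduced to $t=1$ by rescaling $X$. \qed

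\end{document}
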